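\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

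\begin{document}

\title[A Min-Max Theorem for Higher Laminations]{A Min-Max Theorem for Intersection Pairings of Higher Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le showed that the intersection pairings of a higher lamination with certain cluster variables for $SL_n$ are lengths of shortest tripods in the affine building. He asked for the geometric meaning of the pairing in general.

We prove a min-max theorem that relates the pairing to arbitrary networks, for every simple group and on unpunctured marked surfaces of any genus. The least length of a weighted network in the building equals the largest intersection pairing with a lamination that extends over the dual network, with edge lengths bounded by the weights. In particular, the pairing is a lower bound for geometric intersection numbers. We deduce higher rank versions, on networks, of Minsky's inequality and of the Gardiner--Masur formula for extremal length.
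\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two classical facts about planar networks are the model for this paper. Let $\Gamma$ be a connected graph in a disc, meeting the boundary in two vertices $b_1,b_2$. The two boundary arcs lie in faces $w_1,w_2$, which are vertices of the dual graph $\Gamma^*$. For a real function $u$ on the vertices of a graph, write $du(e)$ for its increment along the edge $e$. The first fact is the planar form of the max-flow min-cut theorem \cite{FF}, \cite{Ha}.

\begin{theorem}[Ford--Fulkerson, Hassin]\label{ff}
Give each edge a weight $\lambda_e\geq0$. The minimum of $\sum_e\lambda_e|du(e)|$, over functions $u$ with $u(b_2)-u(b_1)=1$, equals the maximum of $v(w_2)-v(w_1)$, over functions $v$ on the faces with $|dv(e^*)|\leq\lambda_e$ for all $e$.
\end{theorem}

The second is its quadratic companion, which Duffin interpreted in terms of extremal length \cite{D}.

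\begin{theorem}\label{duffin}
Give $e$ the conductance $c_e>0$ and $e^*$ the conductance $c_e^{-1}$. Then the effective conductances between $b_1,b_2$ and between $w_1,w_2$ are reciprocal.
\end{theorem}

We will prove versions of both facts in which the real line is replaced by the affine building of a simple group $G$, with its coweight-valued distance $d$. The disc becomes a surface with black and white points alternating along its boundary. The boundary values of $u$ and $v$ become higher laminations $x$ and $y$, that is, positive configurations of points in the building. The product of the two potential differences becomes the intersection pairing $\I(x,y)$ of Fock and Goncharov \cite{FG}, which is the tropicalization at $x$ of the theta function labelled by $y$.

\begin{theorem}\label{intro}
Let $\Gamma$ be a network on the surface, with a rational dominant weight $\lambda_e$ on each edge. For every higher lamination $x$,
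$$\min_u\ \sum_e\big(\lambda_e,d_e(u)\big)\;=\;\max_y\ \I(x,y).$$
Here $u$ runs over the extensions of $x$ to the vertices of $\Gamma$. The lamination $y$ runs over those that have an extension $v$ to the vertices of $\Gamma^*$ with $d_{e^*}(v)\leq\lambda_e$ for all $e$.
\end{theorem}

The precise statement is Theorem~\ref{main}, which also covers configurations $x$ that are not positive. It implies that
\begin{equation}\label{plateau}
\I(x,y)\leq\sum_e\big(d_e(u),d_{e^*}(v)\big)
\end{equation}
for all laminations $x,y$, all networks, and all extensions $u,v$. The right hand side is a weighted count of the crossings of two graphs. Thus the algebraic pairing is a lower bound for a geometric intersection number. Whenever $u$ is shortest for some weights, the bound is attained by a suitable $y$ and $v$, with both sides equal to the weighted length of $u$. We do not prove that it can be attained for every prescribed pair $(x,y)$; see Question~\ref{question}.

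Let us place this among earlier results. Le \cite{Le2}, proving conjectures from \cite{LO}, showed that Kamnitzer's functions $f^t_{ijk}$ for $SL_n$ \cite{K} are lengths of shortest tripods. He treated some other stars as well, and asked what happens for the remaining tropical points. Hirai \cite{Hi} found related min-max formulas for degrees of determinants. Shen, Sun and Weng \cite{SSW} defined an intersection number of $SL_3$-webs and showed that it recovers the tropical cluster coordinates. They expect it to realize $\I$, and they propose a version for all $G$. Inequality \eqref{plateau} is one direction of that expectation, phrased in terms of buildings. The idea of mapping the dual graph of a web to a building is due to Fontaine, Kamnitzer and Kuperberg \cite{FKK}. For an algebraic approach to such pairings, see Fei \cite{Fe}.

Our proof relies on two known results. One is the description of laminations as top-dimensional components, due to Goncharov and Shen \cite{GS1}. The other is the valuative independence and reciprocity of theta functions, due to Cheung, Magee, Mandel and Muller \cite{CMMM}. The argument removes the edges of the network one at a time, and the difficulty is that the configurations met along the way are not positive. We show that each of them is a degeneration of a lamination obeying the same length bounds.

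In Section 2 we define laminations and state the known results that we use. In Section 3 we turn length bounds into linear inequalities and prove the degeneration statement. Section 4 contains the main theorem. In Section 5 we give applications, including the analogue of Theorem~\ref{duffin}.

\section{Buildings and Laminations}

\subsection{The affine building}

Let $G$ be simple, simply connected and split over $\Q$, with maximal unipotent subgroup $U$. Let $\fa$ be the rational span of the coweights. We fix a Weyl-invariant rational inner product $(\ ,\ )$ on $\fa$ and use it to identify weights with coweights. Write $\omega_i$ for the fundamental weights, $\rho$ for their sum, and $V_\lambda$ for the irreducible representations. The relation $\mu\leq\lambda$ means that $(\omega_i,\lambda-\mu)\geq0$ for all $i$.

Put $K_N=\C((t^{1/N}))$ and $O_N=\C[[t^{1/N}]]$, and let $\cK$ and $\cO$ be their unions over $N$. The set $\B=G(\cK)/G(\cO)$, with base point $o$, is the set of rational points of the affine building. It is the union of the affine Grassmannians $\Gr_N=G(K_N)/G(O_N)$. Any pair $(p,q)$ is a translate of $(o,t^{-\mu}o)$ for a unique dominant $\mu\in\fa$, and we put $d(p,q)=\mu$. Then $d(q,p)=\mu^*:=-w_0\mu$, and $|d|$ is the CAT(0) metric of the building. For dominant integral $\lambda$ we have
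\begin{equation}\label{norm}
\big(\lambda,d(o,go)\big)=-\val\big(g|_{V_\lambda}\big),
\end{equation}
where the valuation of a matrix is the least valuation of its entries.

Formula \eqref{norm} gives the triangle inequality for $d$. It also shows that $(\lambda,d(p,q))$ is a maximum of affine functions when $p$ and $q$ each range over an apartment. Hence, if $p''$ and $q''$ are the midpoints of $[p,p']$ and $[q,q']$, then
\begin{equation}\label{convex}
d(p'',q'')\leq\tfrac12\big(d(p,q)+d(p',q')\big).
\end{equation}

\subsection{Configurations and tropical functions}

Let $S$ be a compact connected oriented surface with nonempty boundary, oriented so that $S$ lies to its left. Each boundary component carries marked points, alternately black and white. We assume at least three of each colour on each component. This is harmless, because a configuration may repeat its points. Everything below is stated for one colour. The \emph{mirror} of a statement is obtained by exchanging the colours and reversing the orientation.

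The fundamental groupoid $\Pi$ of $S$, based at the black points, is free. So $\Hom(\Pi,G)$ is a power of $G$. It parameterizes local systems with a frame at each black point. Let $\cR$ be its ring of functions over $\Q$. The group $G^\bullet$, with one factor $G$ for each black point, acts by changing frames. An element $g$ at $b$ multiplies the holonomy of a path ending at $b$ on the right by $g$.

A function on $G$ has \emph{degree at most $\lambda$} if it is a sum of matrix coefficients of representations $V_\nu$ with $\nu\leq\lambda$. We can therefore speak of the degree of $f\in\cR$ at a black point. Let $R_\bullet\subset\cR$ be the ring of functions invariant under $U$ at every black point. These are the functions of local systems with principal affine flags, and they are graded by a dominant weight at each black point. The mirror ring is $R_\circ$.

A \emph{black configuration} $x$ is a $G(\cK)$-local system on $S$, together with a point $x_b$ in the associated bundle of buildings over each black point $b$. Equivalently, it is a $G^\bullet(\cO)$-orbit in $\Hom(\Pi,G(\cK))$. An arc $c$ between black points has a length $d_c(x)$. The \emph{side lengths} of $x$ are the lengths of the boundary arcs between consecutive black points. For $f\in\cR$ put
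$$f^t(x)=\max\{-\val f(a)\ :\ a\in\Hom(\Pi,G(\cK))\text{ represents }x\}.$$

If $a$ is any one representative, then $f^t(x)$ is the maximum of $-\val f'(a)$ as $f'$ runs over the $G^\bullet$-module generated by $f$. It follows that $f^t$ is the maximum of $h^t$ over the highest weight vectors $h\in R_\bullet$ of this module. It also follows that an upper bound on $f^t$ is a closed condition on $a$. We have $(fg)^t=f^t+g^t$, because generic frames attain both maxima. Finally, if $f$ has degree at most $\lambda$ at $b$, and $x'$ differs from $x$ only at $b$, then \eqref{norm} gives
\begin{equation}\label{move}
f^t(x')\leq f^t(x)+\big(\lambda,d(x_b,x'_b)\big).
\end{equation}

We say that $x'$ \emph{dominates} $x$ if $f^t(x)\leq f^t(x')$ for all $f$. Two configurations are \emph{equivalent} if each dominates the other. Substituting $t^k$ for $t$ turns $x$ into a configuration $kx$, and multiplies all lengths and all $f^t$ by $k$.

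\subsection{Laminations}

Fix $N$, and let $G_M$ be the kernel of reduction of $G(O_N)$ modulo $t^{M/N}$. A \emph{cylinder} in $G(K_N)^n$ is the preimage of a bounded constructible subset $C$ of $(G(K_N)/G_M)^n$ for some $M$. Its dimension is defined to be $\dim C-nM\dim G$. Dimension and irreducibility do not depend on $M$. Since the loop group is unimodular, they are also preserved when we invert a coordinate or multiply one coordinate by another. Thus they make sense in $\Hom(\Pi,G(K_N))$. For example, $\dim G_M=-M\dim G$, and the double coset $C_\mu=G(O_N)t^{-\mu}G(O_N)$ has dimension $2N(\rho,\mu)$.

Let $\A_{G,S}$ be the moduli space of \cite{FG}, with flags at the black points. We identify twisted local systems with ordinary ones by choosing a nonvanishing vector field, which has no effect on valuations. A rational tropical point of $\A_{G,S}$ defines a valuation on $R_\bullet$: expand in a cluster, and take the largest tropical value of a monomial that occurs. The potential of \cite{GS1} cuts out a cone $\A^+_{G,S}(\Q^t)$ of such points.

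\begin{theorem}[Goncharov and Shen {\cite[Sections 1.1.2 and 10]{GS1}}]\label{top}
Let $C\subset\Hom(\Pi,G(K_N))$ be an irreducible cylinder whose points all have side lengths $\sigma_1,\dots,\sigma_m$. Then $\dim C\leq N\sum_i(\rho,\sigma_i)$. If equality holds and $x$ is a very general point of $C$, then $f\mapsto f^t(x)$ is the valuation of a point of $\A^+_{G,S}(\Q^t)$. Every point of the cone arises in this way for some $N$.
\end{theorem}

Let us check that our normalization of dimension is the right one. Cut $S$ into a polygon along arcs, and let $\mu_j$ be their generic lengths on $C$. The variety of based polygons with these sides has dimension at most $N\sum_i(\rho,\sigma_i)+2N\sum_j(\rho,\mu_j)$. The ways of regluing the $j$-th arc form a torsor under the stabilizer of two points at distance $\mu_j$. This group is connected, of dimension $-2N(\rho,\mu_j)$. So the bound holds, with equality exactly when $C$ is dense among the gluings of a top-dimensional component of the variety of polygons.

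\begin{definition}
A \emph{black lamination} is the equivalence class of a configuration $x$ as in the equality case of Theorem~\ref{top}.
\end{definition}

For a disc and $G=SL_n$, these correspond to the positive configurations of \cite{Le1}.

\subsection{The intersection pairing}

The next theorem collects everything that we use about theta functions. The laminations that label them are called \emph{integral}. Every lamination has an integral multiple.

\begin{theorem}[\cite{GHKK}, \cite{GS2}, \cite{IOS}, \cite{CMMM}]\label{theta}
There is a basis $\{\theta_y\}$ of $R_\bullet$ labelled by the integral white laminations, and a basis $\{\theta_x\}$ of $R_\circ$ labelled by the integral black laminations. They have the following properties and their mirrors.
\begin{enumerate}
\item[(T1)] If $w,b,w'$ are consecutive marked points, with $b$ black, then $\theta_y$ has weight $d(y_w,y_{w'})$ at $b$.
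\item[(T2)] If $x$ is a lamination, then $(\sum_yc_y\theta_y)^t(x)=\max\{\theta^t_y(x):c_y\neq0\}$.
\item[(T3)] There is a function $\I(x,y)$ of a black and a white lamination, homogeneous of degree one in each. It equals $\theta_y^t(x)$ when $y$ is integral, and $\theta_x^t(y)$ when $x$ is integral.
\item[(T4)] Double a black point, inserting a white point between the two copies. If $x$ is an integral lamination, then so is the configuration $x^\flat$ that takes the same value at both copies. The function $\theta_{x^\flat}$ is the pullback of $\theta_x$ under forgetting the new white point.
\item[(T5)] Let $c$ be a simple arc joining distinct white points. The $\theta_y$ with $d_c(y)=0$ span the functions in $R_\bullet$ that depend only on holonomies in $S\setminus c$.
\end{enumerate}
\end{theorem}

These facts are spread over several papers, so we explain how they fit together. After inverting the boundary edge functions, $R_\bullet$ becomes an upper cluster algebra \cite[Theorem 4.3]{IOS}. Its Donaldson--Thomas transformation is a cluster transformation \cite{GS2}, so it has a theta basis \cite{GHKK}. Properties (T2) and (T3) are the two parts of \cite[Theorem 1.1]{CMMM}. We use that theorem for the chiral dual, where it needs no integrality hypothesis.

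Up to isogeny, the chiral dual is the cluster Poisson variety $\cP_{G,S}$ of \cite{GS2}, with flags at the black points and pinnings at the white points. The ensemble map identifies it, again up to isogeny, with the space of local systems with principal affine flags at the white points. This map takes theta functions to theta functions. Its transpose is the ensemble map for the opposite orientation, which gives the mirror statements. The rational tropical points of $\cP_{G,S}$ and $\cP_{G^\vee,S}$ differ only by a rescaling of coordinates. So $\I$ is the pairing of Fock and Goncharov, even though we use the same building for both colours.

A theta function lies in $R_\bullet$ exactly when its label lies in the cone cut out by the potential of \cite{GHKK}; see \cite[Section 1.2]{CMMM}. This is the potential of \cite{GS1}, because each summand of the latter is a frozen coordinate in a seed optimized for it (\cite{GS2}; see also \cite{Ma}). Hence the labels are laminations. Up to sign and scale, the tropical Poisson coordinates of a label form the $g$-vector of its theta function. Property (T4) is then the gluing theorem of \cite[Section 1.4.1]{CMMM}, applied to an extra triangle on which all coordinates are zero.

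Finally, the edge function of weight $\mu$ on a white arc $c$ is a cluster monomial. It is therefore $\theta_x$ for a lamination $x$ whose coordinates vanish away from $c$. This $x$ is very general among the configurations with holonomy in $G(\cO)$ away from $c$ and in $C_\mu$ across $c$. By (T3), $\theta_y^t(x)=(\mu,d_c(y))$. If $\mu$ is regular, then $f^t(x)\leq0$ exactly when $f$ does not involve the holonomy across $c$, so (T2) gives (T5). If $c$ cuts off a single black point, then $f^t(x)$ measures the weight of $f$ there. This gives (T1), after twisting the labels by the Chevalley involution if one's conventions require it.

\section{Linearization}

In this section $\Gamma$ is any finite graph embedded in $S$ that meets $\partial S$ exactly in the black points, which are among its vertices. We orient its edges arbitrarily. A \emph{filling} $u$ of a black configuration $x$ chooses a point of the building over each interior vertex. Each edge $e$ then has a length $d_e(u)$, measured from tail to head. Given $\xi=(\xi_e)$ with $\xi_e\in\fa$, we say that $x$ \emph{fits} $(\Gamma,\xi)$ if it has a filling with $d_e(u)\leq\xi_e$ for all $e$.

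We abbreviate $(\lambda,\xi)=\sum_e(\lambda_e,\xi_e)$. For dominant $\lambda_e$ put
$$L_\lambda(x)=\inf_u\ \sum_e\big(\lambda_e,d_e(u)\big).$$

Consider polynomial functions of the edge holonomies $g_e$ that have degree at most $\lambda_e$ in $g_e$ and do not depend on the frames at interior vertices. Evaluating them on local systems on $S$ gives a subspace $\cF(\Gamma,\lambda)\subset\cR$. It is spanned by the tensor networks drawn on $\Gamma$ with weights at most $\lambda$.

\subsection{Length bounds as linear inequalities}

We need a standard form of semistable reduction (compare \cite{Se}).

\begin{lemma}\label{git}
Let $V$ be a representation of a connected reductive group $H$ over $\Q$, and let $z\in V(\cK)$. The $H(\cK)$-orbit of $z$ meets $V(\cO)$ if and only if $F(z)\in\cO$ for all $F\in\Q[V]^H$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. For the converse, let $z\in V(K_N)$ and let $Z$ be the closure of its orbit in the scheme $V_{O_N}$. By complete reducibility, $O_N[Z]^H$ is the image of $O_N[V]^H$, which is $O_N$. An inverse of $t$ in $O_N[Z]$ would be invariant, so there is none, and the special fibre of $Z$ is nonempty. Take a curve in $Z$ that passes through a closed point of the special fibre and meets the orbit. Normalizing it gives an $\cO$-point in the orbit. Since $\cK$ is algebraically closed, this point is $hz$ for some $h\in H(\cK)$.
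\end{proof}

\begin{prop}\label{linear}
There are finitely many nonzero dominant weightings $\lambda^j$ of $\Gamma$, and functions $f_j\in R_\bullet\cap\cF(\Gamma,\lambda^j)$, such that for all configurations $x$ and all $\xi$,
$$x\text{ fits }(\Gamma,\xi)\quad\Longleftrightarrow\quad f_j^t(x)\leq(\lambda^j,\xi)\text{ for all }j.$$
\end{prop}

\begin{proof}
Choose a representative of $x$ and frames at the interior vertices, and let $g_e$ be the holonomies. The frames determine a filling with $d_e=d(o,g_eo)$, and every filling arises in this way. Let $H$ be the group that changes the interior frames. It acts on $V=\bigoplus_{e,i}\End(V_{\omega_i})$. By \eqref{norm}, $x$ fits exactly when the orbit of
$$z=\big(t^{(\omega_i,\xi_e)}g_e\big)_{e,i}$$
meets $V(\cO)$.

The ring $\Q[V]^H$ is generated by finitely many irreducible $G^\bullet$-modules of nonconstant multihomogeneous polynomials. Let the $j$-th one have degree $n_{e,i}$ in the summand $(e,i)$, and put $\lambda^j_e=\sum_in_{e,i}\omega_i$. Let $f_j$ be its highest weight vector, viewed as a function of the $g_e$. The whole module takes values in $\cO$ at $z$ exactly when $f_j^t(x)\leq(\lambda^j,\xi)$. Now apply Lemma~\ref{git}.
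\end{proof}

In particular, whether $x$ fits depends only on its equivalence class.

\begin{cor}\label{lp}
The infimum defining $L_\lambda(x)$ is attained. For each $\lambda$ there are an integer $k\geq1$ and a finite set of functions $f\in R_\bullet\cap\cF(\Gamma,k\lambda)$ such that $kL_\lambda(x)=\max_ff^t(x)$ for all configurations $x$.
\end{cor}

\begin{proof}
The number $L_\lambda(x)$ is the minimum of $(\lambda,\xi)$ under the constraints of Proposition~\ref{linear}. This rational linear program is feasible and bounded below by $0$. By duality, its value is the maximum of $\sum_ja_jf_j^t(x)$ over the polytope of all $a_j\geq0$ with $\sum_ja_j\lambda^j=\lambda$. (Here $0\cdot(-\infty)=0$.) The polytope does not depend on $x$. Let $k$ clear the denominators of its vertices, and take the products $\prod_jf_j^{ka_j}$, one for each vertex.
\end{proof}

\subsection{From configurations to laminations}

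The next lemma is a version of the fact that folded paths become Lakshmibai--Seshadri paths after dilation \cite{GL}, \cite{KM}.

\begin{lemma}\label{triangle}
Let $d(o,q)=\alpha$, $d(q,p)=\beta$ and $d(p,o)=\gamma$. For all sufficiently divisible $N$, the pair $(q,p)$ lies on an irreducible family in $\Gr_N^2$ of triangles with these sides, of dimension $N(\rho,\alpha+\beta+\gamma)$.
\end{lemma}

\begin{proof}
Any alcove lies in an apartment with $o$. So we can choose rational points $q=p_0,\dots,p_l=p$ along the geodesic such that each triple $o,p_j,p_{j+1}$ lies in an apartment. Take $N$ so that all of this is defined over $K_N$. Put $\pi_j=d(o,p_j)$ and $\beta_j=d(p_j,p_{j+1})$.

Let $Y_j$ be the $G(O_N)$-orbit of $(p_j,p_{j+1})$. Each pair of opposite roots contributes to $\dim Y_j$ the width of the triangle in that root, multiplied by $N$. The width of a set of three numbers is half the sum of their distances. Hence $\dim Y_j=N(\rho,\pi_j+\beta_j+\pi_{j+1})$.

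Let $Y$ be the variety of chains $(p'_0,\dots,p'_l)$ with $(p'_j,p'_{j+1})\in Y_j$ for all $j$. It is an iterated fibration. Its fibres are orbits of the connected groups fixing $o$ and $p'_j$, so it is irreducible. Moreover
$$\dim Y=\sum_{j=0}^{l-1}\dim Y_j-\sum_{j=1}^{l-1}2N(\rho,\pi_j)=N(\rho,\alpha+\beta+\gamma).$$
On $Y$ we have $d(p'_0,p'_l)\leq\sum_j\beta_j=\beta$. Equality holds on an open set containing our chain. There the chain lies on a geodesic, because $\sum_j|\beta_j|=|\beta|$, so it is determined by its ends. The ends form the required family.
\end{proof}

We come to the main geometric step.

\begin{prop}\label{complete}
If a configuration $x$ fits $(\Gamma,\xi)$, then it is dominated by a lamination that fits $(\Gamma,\xi)$ and has the same side lengths as $x$.
\end{prop}

The idea is to count the deformations of $x$ together with a filling. Such a count is useless if the deformations merely move the filling, so we first make the filling rigid.

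\begin{proof}
\emph{Step 1: a rigid filling.} Start with a filling bounded by $\xi$. Subdivide the edges of $\Gamma$, placing each new vertex at the image of the tail. Then add vertices and edges to obtain a simplicial triangulation of $S$ whose boundary vertices are the black points. Extend the filling arbitrarily, and take its edge lengths as the new bounds. Anything that fits the new data fits the old data. So we may assume that $\Gamma$ is the $1$-skeleton of such a triangulation.

By Proposition~\ref{linear}, some filling $u$ minimizes $\sum_e(\rho,d_e(u))$ among those bounded by $\xi$. Replace each $\xi_e$ by $d_e(u)$. Now every filling of $x$ bounded by $\xi$ has lengths exactly $\xi$.

We claim that $u$ is the only one. Suppose that $u'$ is another. By \eqref{convex}, the midpoints of $u$ and $u'$ form a third, $u''$. Since $\Gamma$ is connected, there is an edge $e$ such that $u$ and $u'$ agree at one end and differ at the other. The CAT(0) inequality gives $|d_e(u'')|<|\xi_e|$, a contradiction.

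\emph{Step 2: counting deformations.} Choose frames at all vertices representing $x$ and $u$. Take $N$ so that the holonomies are defined over $K_N$ and Lemma~\ref{triangle} applies to every triangle $\Delta$ of $u$. Let $Z_\Delta$ be the closure of the family given by that lemma, taken among triangles with the same sides. Write $\xi_\Delta$ for the sum of these three sides. The holonomies form a point $g^0$ of the cylinder $\prod_eC_{\xi_e}$, which is smooth at each finite level.

Fix a large $M$. For each $\Delta$, let $g_1,g_2,g_3$ be the holonomies around it, and impose the conditions
$$(g_1o,g_1g_2o)\in Z_\Delta,\qquad r_\Delta:=g_1g_2g_3\in G_M.$$
In these three variables, the conditions define a closed irreducible cylinder of dimension $N(\rho,\xi_\Delta)-M\dim G$ inside one of dimension $2N(\rho,\xi_\Delta)$. Let $X$ be an irreducible component, containing $g^0$, of the locus where the conditions hold for all $n$ triangles. Codimension is subadditive in a smooth variety. Interior edges lie in two triangles and boundary edges in one, so
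\begin{align*}
\dim X&\geq\sum_e2N(\rho,\xi_e)-\sum_\Delta\big(N(\rho,\xi_\Delta)+M\dim G\big)\\
&=N\sum_{e\subset\partial S}(\rho,\xi_e)-nM\dim G.
\end{align*}

\emph{Step 3: forgetting the filling.} Collapse the triangles one at a time from free edges, each time replacing the holonomy of the free edge by $r_\Delta$. What remains is a spine of $S$ containing all the vertices. Choose in it a spanning forest rooted at the black points. We obtain new coordinates $(a,h,r)$. Here $a\in\Hom(\Pi,G(K_N))$ is read from the spine, $h_v$ is the holonomy from a root to the interior vertex $v$, and $r=(r_\Delta)$. This change of coordinates is a composition of inversions and multiplications, so it preserves dimension.

Each $g_e$ is a word in $(a,h,r)$. Setting $r=1$ multiplies it by a product of conjugates of the $r_\Delta^{\pm1}$. The conjugating elements are bounded independently of $M$, so for large $M$ this product lies in $G(O_N)$. Thus, for every point of $X$, the points $h_vo$ form a filling of the configuration $a$ with lengths exactly $\xi$.

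Let $Y$ be the closure of the set of pairs $(a,(h_vo))$ obtained in this way. The fibres of $X\to Y$ lie in products of cosets of $G(O_N)$ with $G_M^n$. Hence $\dim Y\geq N\sum_{e\subset\partial S}(\rho,\xi_e)$. Every point of $Y$ is a configuration with a filling bounded by $\xi$. By Step 1, the fibre of $Y$ over our representative of $x$ is a single point. Since $Y$ is irreducible, the projection to $a$ is therefore generically finite.

So the image of $X$ in $\Hom(\Pi,G(K_N))$ is an irreducible cylinder that attains the bound in Theorem~\ref{top}. All its points fit $(\Gamma,\xi)$ and have the side lengths of $x$. A very general point of it is a lamination, and it dominates $x$ because the cylinder contains a representative of $x$.
\end{proof}

\section{Main Theorem}

A graph $\Gamma$ as in Section 3 is a \emph{network} if each component of $S\setminus\Gamma$ is simply connected and contains at most one white point. The dual network $\Gamma^*$ has a vertex in each component, placed at the white point when there is one. We orient $e^*$ so that it crosses $e$ from right to left, and we give $e^*$ the same label as $e$. Reversing an edge applies $*$ to its labels and changes nothing else.

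\begin{theorem}\label{main}
Let $\Gamma$ be a network with dominant weights $\lambda_e\in\fa$. For every black lamination $x$,
$$L_\lambda(x)=\max\{\I(x,y)\ :\ y\text{ is a white lamination that fits }(\Gamma^*,\lambda)\}.$$
Moreover, there are $k\geq1$ and a finite set $\cY$ of integral laminations fitting $(\Gamma^*,k\lambda)$ such that $kL_\lambda(x)=\max_{y\in\cY}\theta_y^t(x)$ for every black configuration $x$.
\end{theorem}

The proof removes crossings from the medial graph one at a time, as is done for electrical networks in \cite{CIM}. We first enlarge the class of networks so that it is closed under this operation.

\subsection{Diagrams}

A \emph{diagram} $D$ is a finite system of properly immersed curves in $S$, with transverse double points, whose complementary regions are simply connected and coloured as a checkerboard. We require that each interval into which $D$ cuts $\partial S$ contain exactly one marked point, of its own colour. A region may contain several marked points. A network gives a diagram: thicken its vertices to black discs that touch at the midpoints of the edges.

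Given $D$, form a graph $\Gamma_D$ as follows. Put a vertex inside each black region and an edge through each crossing. Then join each black point to the vertex of its region by an \emph{auxiliary} edge. Suppose that $\xi$ and $\lambda$ assign dominant labels to the crossings. We say that $x$ fits $(D,\xi)$ if it fits $\Gamma_D$ with the bound $0$ on auxiliary edges. We define in the same way when a white configuration fits $(D,\lambda)$. Let $\cF(D,\lambda)$ be defined as $\cF(\Gamma_D,\lambda)$ was, with no condition on the degrees in auxiliary edges. It is a $G^\bullet$-module. For the diagram of a network, these notions agree with the earlier ones.

\begin{lemma}\label{base}
Suppose that $D$ has no crossings. Then $R_\bullet\cap\cF(D)$ is spanned by the $\theta_y$ such that $y$ fits $D$. If $x$ fits $D$, then $f^t(x)\leq0$ for all $f\in\cF(D)$.
\end{lemma}

\begin{proof}
Here $\cF(D)$ consists of the polynomials in the holonomies between black points in a common region. If $x$ fits $D$, these holonomies lie in $G(\cO)$. This proves the second statement.

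In each white region, join the white points $w_1,\dots,w_l$, in cyclic order, by the $l-1$ arcs $w_iw_{i+1}$. Then $y$ fits $D$ exactly when all these arcs have length zero. The complement of the arcs retracts onto the black regions. So $\Pi$ is freely generated by the groupoid of the black regions together with one path across each arc. A function lies in $\cF(D)$ exactly when it is independent of each of these last generators. Now apply (T5) to each arc.
\end{proof}

Suppose next that $D$ has a crossing. The set $D\cup\partial S$ is connected, because the regions are simply connected. So some crossing $e$ is joined to $\partial S$ by a segment of $D$ with no other crossing on it. The segment ends between a white point $w$ and a black point $b$.

Remove a thin neighbourhood of the segment, including the crossing. The two far quadrants at the crossing now reach the boundary, and we give them marked points $b'$ and $w'$. The result is a diagram $D'$ with one crossing fewer. It lives on a surface $S'$ that differs from $S$ only in that $w,b$ is replaced by $w,b',w',b$, or $b,w$ by $b,w',b',w$.

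Orient $e$ from the quadrant of $b'$ to that of $b$. In both cases $e^*$ runs from the white point $w_-$ preceding $b'$ to the white point $w_+$ following it. The following two statements are immediate from the definitions.
\begin{itemize}
\item A black configuration fits $(D,\xi)$ if and only if it extends to a configuration $\tilde x$ on $S'$ that fits $(D',\xi)$ and has $d(\tilde x_{b'},\tilde x_b)\leq\xi_e$.
\item A white configuration fits $(D,\lambda)$ if and only if it extends to a configuration $\tilde y$ on $S'$ that fits $(D',\lambda)$ and has $d(\tilde y_{w_-},\tilde y_{w_+})\leq\lambda_e$.
\end{itemize}
The surface $S'$ is obtained from $S$ by doubling $b$. As in (T4), we write $x^\flat$ for the extension of $x$ with $x_{b'}=x_b$.

\subsection{The two inequalities}

\begin{prop}\label{upper}
If a black configuration $x$ fits $(D,\xi)$ and an integral white lamination $y$ fits $(D,\lambda)$, then $\theta^t_y(x)\leq(\lambda,\xi)$.
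\end{prop}

\begin{proof}
We induct on the number of crossings, allowing all markings of the surface. Lemma~\ref{base} starts the induction. By Proposition~\ref{complete} we may assume that $x$ is a lamination, so we must show that $\I(x,y)\leq(\lambda,\xi)$.

Remove a crossing $e$, and choose extensions $\tilde x$ and $\tilde y$ as above. By the mirror of Proposition~\ref{complete}, $\tilde y$ is dominated by a lamination $Y$ that fits $(D',\lambda)$ and has the same side lengths. The inequality to be proved is homogeneous in $(x,\xi)$ and in $(y,\lambda)$. After rescaling, we may therefore assume that $x$ and $Y$ are integral. By (T3), (T4), domination, and (T3) again,
$$\I(x,y)=\theta_x^t(y)=\theta^t_{x^\flat}(\tilde y)\leq\theta^t_{x^\flat}(Y)=\theta^t_Y(x^\flat).$$
By (T1), the weight of $\theta_Y$ at $b'$ is at most $\lambda_e$. The configurations $x^\flat$ and $\tilde x$ differ only at $b'$, so \eqref{move} gives
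$$\theta^t_Y(x^\flat)\leq\theta_Y^t(\tilde x)+(\lambda_e,\xi_e).$$
By induction, $\theta^t_Y(\tilde x)$ is at most the sum of $(\lambda_{e'},\xi_{e'})$ over the other crossings $e'$.
\end{proof}

By homogeneity, this proves \eqref{plateau} for all laminations.

\begin{prop}\label{lower}
Let $f\in R_\bullet\cap\cF(D,\lambda)$. If $\theta_y$ occurs in the expansion of $f$, then $y$ fits $(D,\lambda)$.
\end{prop}

\begin{proof}
Again we induct, starting from Lemma~\ref{base}. Remove a crossing $e$. Write $f$ as a function of the holonomies on $\Gamma_D$. In this function substitute $g_e=g'g^{-1}$, where $g'$ and $g$ are the holonomies along the auxiliary edges of $\Gamma_{D'}$ ending at $b'$ and $b$. We obtain a function $f'\in\cF(D',\lambda)$ of degree at most $\lambda_e$ at $b'$. It restricts to $f$ when the frames at $b'$ and $b$ agree. Hence $f^t(x)\leq(f')^t(x^\flat)$ for every $x$.

Expand the highest weight vectors of the module generated by $f'$ in the theta basis on $S'$. Let $Y$ run over the finitely many labels that occur. By induction, each $Y$ fits $(D',\lambda)$. By (T1), $d(Y_{w_-},Y_{w_+})\leq\lambda_e$. Thus the configuration $\bar Y$ obtained by forgetting $w'$ fits $(D,\lambda)$.

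For every integral black lamination $x$, properties (T2) and (T3) give
$$\theta_x^t(y)=\theta_y^t(x)\leq f^t(x)\leq\max_Y\theta_Y^t(x^\flat)=\max_Y\theta^t_{x^\flat}(Y).$$
Now take any $h=\sum_xc_x\theta_x\in R_\circ$. Its pullback to $S'$ is $\sum_xc_x\theta_{x^\flat}$, by (T4). Using the mirror of (T2) on $S'$, we find that
$$h^t(y)\leq\max_{c_x\neq0}\theta_x^t(y)\leq\max_Y\max_{c_x\neq0}\theta^t_{x^\flat}(Y)=\max_Yh^t(\bar Y).$$
By the mirror of Proposition~\ref{linear}, fitting $(D,\lambda)$ amounts to upper bounds on finitely many functions $h^t$. Every $\bar Y$ satisfies these bounds, so $y$ does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $k$ and the functions $f$ from Corollary~\ref{lp}. Let $\cY$ be the set of labels that occur in their expansions. By Proposition~\ref{lower}, these laminations fit $(\Gamma^*,k\lambda)$. For any configuration $x$, let $\xi$ be the edge lengths of a shortest filling. By Proposition~\ref{upper},
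$$kL_\lambda(x)=\max_ff^t(x)\leq\max_{y\in\cY}\theta_y^t(x)\leq(k\lambda,\xi)=kL_\lambda(x).$$
This proves the second statement. If $x$ is a lamination, then $L_\lambda(x)=\I(x,y/k)$ for some $y\in\cY$, and $y/k$ fits $(\Gamma^*,\lambda)$. No lamination that fits gives a larger value, by Proposition~\ref{upper} and homogeneity.
\end{proof}

\begin{rmk}
For the $SL_n$ tripod with weights $\omega_i,\omega_j,\omega_l$ and $i+j+l=n$, Le's theorem says that a single lamination suffices. In general the maximum cannot be removed. For $SL_2$ and the star with four equally weighted legs, the least length is proportional to $\max(d_{12}+d_{34},\,d_{14}+d_{23})$, where $d_{ij}=|d(x_i,x_j)|$.
\end{rmk}

\section{Applications}

\subsection{Extremal length}

Give each edge of a network a rational conductance $c_e>0$. Define the energies
$$E(x)=\min_u\sum_ec_e|d_e(u)|^2,\qquad E^*(y)=\min_v\sum_ec_e^{-1}|d_{e^*}(v)|^2,$$
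where $u$ and $v$ run over the fillings of $x$ and $y$. These are the energies of discrete harmonic maps to the building. For $SL_2$ they are discrete extremal lengths of measured laminations; compare \cite{T}. The following result extends Theorem~\ref{duffin}. It is the analogue, on networks and in every rank, of Minsky's inequality \cite{Mi} and its sharp form due to Gardiner and Masur \cite{GM}.

\begin{theorem}
For all laminations $x$ and $y$ we have $\I(x,y)\leq\sqrt{E(x)E^*(y)}$. For every $x$ there is a $y$ with $\I(x,y)=E(x)=E^*(y)$. Consequently
$$E(x)=\max_y\big(2\,\I(x,y)-E^*(y)\big).$$
\end{theorem}

\begin{proof}
By Proposition~\ref{linear}, the dominant labellings that $x$ fits are the rational points of a rational polyhedron. Let $\xi$ minimize $\sum_ec_e|\xi_e|^2$ on it. This point is rational. If $\mu\leq\nu$ are dominant, then $|\mu|^2\leq(\mu,\nu)\leq|\nu|^2$. So the minimum defining $E(x)$ exists and equals $\sum_ec_e|\xi_e|^2$. The same reasoning applies to $E^*$. The inequality in the theorem follows from \eqref{plateau} and the Cauchy--Schwarz inequality.

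Put $\lambda_e=c_e\xi_e$. The first order condition at $\xi$ says that $(\lambda,\xi')\geq(\lambda,\xi)$ on the polyhedron. Hence $L_\lambda(x)=(\lambda,\xi)=E(x)$. By Theorem~\ref{main}, some $y$ that fits $(\Gamma^*,\lambda)$ has $\I(x,y)=E(x)$. For this $y$,
$$E^*(y)\leq\sum_ec_e^{-1}|\lambda_e|^2=E(x).$$
The inequality already proved forces equality here. The last formula follows from the first two statements.
\end{proof}

Thus the energies on a network and on its dual are Legendre transforms of each other with respect to $\I$.

\subsection{An extension criterion}

The main theorem can also be read backwards. Intersection pairings are the only obstruction to extending a lamination over a network with bounded edges.

\begin{cor}
A white lamination $y$ fits $(\Gamma^*,\lambda)$ if and only if $\I(x,y)\leq L_\lambda(x)$ for all black laminations $x$.
\end{cor}

\begin{proof}
Necessity is part of Theorem~\ref{main}. Suppose that $y$ does not fit. The mirror of Proposition~\ref{linear} gives a dominant $\xi$ and a function $h\in R_\circ\cap\cF(\Gamma^*,\xi)$ with $h^t(y)>(\xi,\lambda)$. Some $\theta_x$ occurring in $h$ then has $\I(x,y)>(\xi,\lambda)$. By the mirror of Proposition~\ref{lower}, this $x$ fits $(\Gamma,\xi)$. Hence $L_\lambda(x)\leq(\xi,\lambda)<\I(x,y)$.
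\end{proof}

\subsection{Single laminations}

Suppose that every black point $b$ is a leaf of $\Gamma$, and that the edge into $b$ has weight $\lambda_b$. If $y$ fits $(\Gamma^*,\lambda)$, then its side length $\mu_b$ at $b$ is at most $\lambda_b$. Say that $y$ fits \emph{exactly} if $\mu_b=\lambda_b$ for all $b$.

Let $x$ be any rational tropical point of $\A_{G,S}$, and let $x_s$ be obtained by rescaling every principal affine flag by $t^{-s\rho}$. This multiplies each summand of the potential by a positive power of $t^s$. So $x_s$ is a lamination for large $s$. The pairing $\I(x,y)$ is defined for every tropical point $x$ by tropicalizing theta functions, and (T1) gives $\I(x_s,y)=\I(x,y)+s\sum_b(\rho,\mu_b)$.

\begin{cor}
Suppose that some lamination fits exactly. Then for every $x\in\A_{G,S}(\Q^t)$ and all large rational $s$,
$$L_\lambda(x_s)-s\sum_b(\rho,\lambda_b)=\max\{\I(x,y)\ :\ y\text{ fits }(\Gamma^*,\lambda)\text{ exactly}\}.$$
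\end{cor}

\begin{proof}
By Theorem~\ref{main}, the left hand side is at least $\I(x,y)$ whenever $y$ fits exactly. It also equals the maximum of $\I(x,y)-s\sum_b(\rho,\lambda_b-\mu_b)$ over a fixed finite set of laminations that fit. The terms that do not fit exactly tend to $-\infty$.
\end{proof}

When only one lamination $y$ fits exactly, this is a metric formula for $\I(-,y)$ on the whole tropical space. For example, this happens in any Lie type for a star with weights $\lambda_1,\dots,\lambda_m$, provided that the spaces $(V_{k\lambda_1}\otimes\cdots\otimes V_{k\lambda_m})^G$ have dimension at most one and are not all zero.

For a general $y$, we know that $\I(x,y)\leq L_\lambda(x)$ for every network that $y$ fits. By Theorem~\ref{main}, any gap is caused by another lamination that fits the same network. What remains open here is whether such competitors can always be excluded.

\begin{question}\label{question}
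For every $G$, every $S$ and every pair of laminations, is $\I(x,y)$ the infimum of $\sum_e(d_e(u),d_{e^*}(v))$ over all networks and all fillings $u$ of $x$ and $v$ of $y$?
\end{question}

\begin{thebibliography}{CMMM}

\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel, G. Muller. Valuative independence and cluster theta reciprocity. arXiv:2505.09585.

\bibitem[CIM]{CIM} E.B. Curtis, D. Ingerman, J.A. Morrow. Circular planar graphs and resistor networks. Linear Algebra Appl. 283 (1998), 115--150.

\bibitem[D]{D} R.J. Duffin. The extremal length of a network. J. Math. Anal. Appl. 5 (1962), 200--215.

\bibitem[Fe]{Fe} J. Fei. Tropical $F$-polynomials and general presentations. J. London Math. Soc. 107 (2023).

\bibitem[FG]{FG} V.V. Fock, A.B. Goncharov. Moduli spaces of local systems and higher Teichm\"uller theory. Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[FKK]{FKK} B. Fontaine, J. Kamnitzer, G. Kuperberg. Buildings, spiders, and geometric Satake. Compositio Math. 149 (2013), 1871--1912.

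\bibitem[FF]{FF} L.R. Ford, D.R. Fulkerson. Maximal flow through a network. Canad. J. Math. 8 (1956), 399--404.

\bibitem[GM]{GM} F.P. Gardiner, H. Masur. Extremal length geometry of Teichm\"uller space. Complex Variables Theory Appl. 16 (1991), 209--237.

\bibitem[GL]{GL} S. Gaussent, P. Littelmann. LS galleries, the path model, and MV cycles. Duke Math. J. 127 (2005), 35--88.

\bibitem[GS1]{GS1} A.B. Goncharov, L. Shen. Geometry of canonical bases and mirror symmetry. Invent. Math. 202 (2015), 487--633.

\bibitem[GS2]{GS2} A.B. Goncharov, L. Shen. Quantum geometry of moduli spaces of local systems and representation theory. arXiv:1904.10491.

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich. Canonical bases for cluster algebras. J. Amer. Math. Soc. 31 (2018), 497--608.

\bibitem[Ha]{Ha} R. Hassin. Maximum flow in $(s,t)$ planar networks. Inform. Process. Lett. 13 (1981), 107.

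\bibitem[Hi]{Hi} H. Hirai. Computing the degree of determinants via discrete convex optimization on Euclidean buildings. SIAM J. Appl. Algebra Geom. 3 (2019), 523--557.

\bibitem[IOS]{IOS} T. Ishibashi, H. Oya, L. Shen. $\mathcal{A}=\mathcal{U}$ for cluster algebras from moduli spaces of $G$-local systems. arXiv:2202.03168.

\bibitem[K]{K} J. Kamnitzer. Hives and the fibres of the convolution morphism. Selecta Math. 13 (2007), 483--496.

\bibitem[KM]{KM} M. Kapovich, J.J. Millson. A path model for geodesics in Euclidean buildings and its applications to representation theory. Groups Geom. Dyn. 2 (2008), 405--480.

\bibitem[Le1]{Le1} I. Le. Higher laminations and affine buildings. Geom. Topol. 20 (2016), 1673--1735.

\bibitem[Le2]{Le2} I. Le. Intersection pairings for higher laminations. arXiv:1708.00780.

\bibitem[LO]{LO} I. Le, E. O'Dorney. Geometry of positive configurations in affine buildings. arXiv:1511.00165.

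\bibitem[Ma]{Ma} T. Magee. Littlewood--Richardson coefficients via mirror symmetry for cluster varieties. arXiv:1709.05776.

\bibitem[Mi]{Mi} Y. Minsky. Teichm\"uller geodesics and ends of hyperbolic $3$-manifolds. Topology 32 (1993), 625--647.

\bibitem[Se]{Se} C.S. Seshadri. Quotient spaces modulo reductive algebraic groups. Ann. of Math. 95 (1972), 511--556.

\bibitem[SSW]{SSW} L. Shen, Z. Sun, D. Weng. Intersections of dual $SL_3$-webs. arXiv:2311.15466.

\bibitem[T]{T} D.P. Thurston. Elastic graphs. Forum Math. Sigma 7 (2019), e24.

\end{thebibliography}
\end{document}
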